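\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cMF}{\mathcal{MF}}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}

\title{Continuous Frobenius categories over orders}
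\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The continuous Frobenius category of Igusa and Todorov consists of projective representations of the circle over a discrete valuation ring $R$, together with a square root of the uniformizer $t$. It is Krull-Schmidt and its indecomposable objects are given by pairs of points on the circle. We replace the square root by an action of an arbitrary $R$-algebra $A$ which is free of finite rank, and we find the exact range of each of these statements. The main result is that the indecomposable objects have bounded rank if and only if $A/tA$ is a Nakayama algebra with radical square zero. In the Krull-Schmidt case they are then supported on at most two points and we list them, while for every other $A$ the category is wild. For an equation $f(d)=0$ the condition says that $f$ is cube-free modulo $t$. We also compute the stable categories for $d^2=t^k$ and answer a Krull-Schmidt question left open by Igusa and Todorov.
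\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a discrete valuation ring with uniformizer $t$ and let $\cP_{S^1}$ be the category of finitely generated projective representations of the circle over $R$. Igusa and Todorov \cite{IT} obtain the continuous cluster category $\cC_\pi$ as the stable category of
\[
\cF_\pi=\{(V,d)\ |\ V\in\cP_{S^1},\ d\in\End(V),\ d^2=t\}.
\]
Their main theorem \cite[Theorems 2.1.3, 2.2.4]{IT} has three parts: $\cF_\pi$ is Frobenius, it is Krull-Schmidt, and its indecomposable objects $E(x,y)$ are indexed by pairs of points of the circle.

An object of $\cF_\pi$ is an object of $\cP_{S^1}$ with an action of the algebra $R[d]/(d^2-t)$. In this paper we allow any \emph{order} $A$, by which we mean any $R$-algebra which is free of finite rank. We write $\cF(A)$ for the resulting category, and we determine for which $A$ each part of the theorem remains true. Let $Q$ be the field of fractions of $R$ and $\wh Q$ its completion.

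\begin{mainthm}
Let $R$ be any discrete valuation ring and $A$ any order over $R$.
\begin{enumerate}
\item $\cF(A)$ is Frobenius if and only if $A/tA$ is self-injective.
\item $\cF(A)$ is Krull-Schmidt if and only if every finite dimensional indecomposable module over $A\otimes Q$ remains indecomposable over $A\otimes\wh Q$. This always holds if $R$ is Henselian.
\item The indecomposable objects of $\cF(A)$ have bounded rank if and only if $A/tA$ is a Nakayama algebra with radical square zero.
\item Suppose that $\cF(A)$ is Krull-Schmidt. If the condition in \textup{(3)} holds, the indecomposable objects are exactly the objects $E(L;x,y)$, where $x\le y<x+2\pi$ and $L$ is an indecomposable projective module over an over-order of $A$. If it fails, $\cF(A)$ is wild.
\end{enumerate}
\end{mainthm}

Over-orders, the objects $E(L;x,y)$ and wildness are defined in \ref{def: over-order}, \ref{def: E} and \ref{def: wild}. The substance of the theorem is in (3) and (4). They say that either two points of the circle suffice for every indecomposable object, or the classification contains that of pairs of matrices. In particular there is no tame case in between. The algebra $A$ need not be commutative, $A\otimes Q$ need not be semisimple, and the residue field is arbitrary.

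For example, the pairs $(V,d)$ with $f(d)=0$, where $f$ is a monic polynomial, always form a Frobenius category. Its indecomposable objects have bounded rank exactly when $f$ is cube-free modulo $t$. The theorem of \cite{IT} is the case $f=d^2-t$. The equation $d^n=t$ gives a wild category for every $n\ge3$.

The construction of \cite{IT} has been extended before. In \cite{ITposet} the circle is replaced by a cyclic poset and the classification is carried over to cyclically ordered sets. In \cite{ITD} one takes objects equivariant under a finite group of invertible order, which gives categories of type $D$. The continuous triangulations of covers of $\cC_\pi$ are classified in \cite{GI}. These papers all start from the equation $d^2=t$. For $A=K[[d]]$ and $t=d^n$, our objects supported on $m$ given points are matrix factorizations of $d^n$ with $m$ factors. Leuschke and Tribone \cite{LT} determine when these have finite type, for $K$ algebraically closed of characteristic zero, and their list shows that $n\le2$ is needed if $m$ is to be arbitrary. For Artin algebras, Nakayama algebras with radical square zero play a similar part in the work of Gao, K\"ulshammer, Kvamme and Psaroudakis on monomorphism categories \cite{GKKP}. We have not found (3) or (4) for general orders in the literature.

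Several of our methods come from earlier work. The positive half of (4) combines the minimal depth argument of \cite[Lemma 2.2.3]{IT} with the passage to over-orders used for Bass orders \cite{Bass,DKR,DK,HN}. For a fixed finite set of points it overlaps with that theory, and for the equation $d^2=0$ it is akin to the singular value decomposition of Usher and Zhang \cite{UZ}. The negative half is a reduction to three flags in a vector space, a problem whose wildness is classical \cite{Naz}. Part (1) follows the adjunction argument of \cite{IT}, and (2) rests on an approximation argument going back to Heller \cite{Hel}.

In Section \ref{sec0} we collect what we need about orders. In Section \ref{sec1} we describe representations of the circle as chains of lattices, define $\cF(A)$, and prove (1) and (2). Parts (3) and (4) are proved in Section \ref{sec2}.

In Section \ref{sec3} we specialize to commutative orders and group rings. We compute the stable categories for $d^2=t^k$, which extends the description of $\cC_\pi$ in \cite[Theorem 3.1.9]{IT}. Finally we turn to the general Frobenius categories of \cite[Proposition 3.4.1]{IT}, for which the Krull-Schmidt property is left open there. We prove it for all cyclic posets and show that it fails in general. All our results are algebraic. We do not discuss topologies or cluster structures on these categories.

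\setcounter{section}{-1}

\section{Some remarks on orders}\label{sec0}

Let $\nu$ be the valuation of $R$, $K=R/(t)$ its residue field and $\wh R$ its completion. For an $R$-module $L$ put
\[
\ov L=L/tL,\qquad L_Q=L\otimes_RQ,\qquad \wh L=L\otimes_R\wh R,\qquad L^\ast=\Hom_R(L,R).
\]
An \emph{$A$-lattice} is a left $A$-module which is free of finite rank over $R$. A lattice in a $Q$-vector space is \emph{full} if it spans the space. Modules over $A_Q$ are always finite dimensional.

We use the following standard facts \cite{CR,Kr}. If $\Gamma$ is an order then $t\Gamma\subseteq\rad\Gamma$. So $\Gamma$ is local if and only if $\ov\Gamma$ is, and $\Gamma$ is semiperfect if and only if idempotents lift from $\ov\Gamma$ to $\Gamma$. They always lift if $R$ is Henselian, in particular if $R$ is complete. An additive category is \emph{Krull-Schmidt} if every object is a finite sum of objects with local endomorphism rings. This holds if and only if idempotents split and all endomorphism rings are semiperfect.

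\subsection{Narrow orders}
For an $A$-lattice $L$ let $\ell_A(L)$ be the length of the $A$-module $\ov L$.

\begin{lemma}\label{lem: length}
The number $\ell_A(L)$ depends only on $L_Q$. As a function of $A_Q$-modules it is additive on short exact sequences and positive on nonzero modules.
\end{lemma}

\begin{proof}
Let $L'\subseteq L$ be full $A$-lattices in the same module. Compute the length of $L/tL'$ first through $L'$ and then through $tL$. Since $L/L'\cong tL/tL'$ we get $\ell_A(L')=\ell_A(L)$. Any two full $A$-lattices contain a third, so the first statement follows. If $W\subseteq L_Q$ is a submodule, the sequence $0\to L\cap W\to L\to L/(L\cap W)\to0$ splits over $R$ and so remains exact modulo $t$. Positivity is clear.
\end{proof}

\begin{definition}\label{def: over-order}
The order $A$ is \emph{narrow} if every indecomposable projective left or right $\ov A$-module has length at most $2$. Equivalently, $\ov A$ is a Nakayama algebra with radical square zero. An \emph{over-order} of $A$ is an order $B$ with an $R$-algebra homomorphism $A\to B$ such that $A_Q\to B_Q$ is onto.
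\end{definition}

We do not require $A\to B$ to be injective. Every $A$-linear map between $B$-lattices is $B$-linear.

\begin{lemma}\label{lem: over-order}
Let $A$ be narrow and let $B$ be an over-order. Suppose that both are semiperfect, and write $1=\sum e_i$ with primitive orthogonal idempotents $e_i\in A$. If $L$ is an indecomposable projective $B$-module, then $L_Q$ is a quotient of some $A_Qe_i$ and $\ell_B(L)\le\ell_A(L)\le2$. The order $B$ is narrow.
\end{lemma}

\begin{proof}
By the Krull-Schmidt theorem for projective $B$-modules, $L$ is a summand of some $Be_i$. So $L_Q$ is a quotient of $A_Qe_i$, and $\ell_A(L)\le\ell_A(Ae_i)\le2$ by Lemma \ref{lem: length}. A composition series over $B$ is a filtration by $A$-modules, so $\ell_B(L)\le\ell_A(L)$. The same argument applies to right modules. Every indecomposable projective $\ov B$-module is the reduction of an indecomposable projective $B$-module. So $B$ is narrow.
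\end{proof}

\subsection{Lifting idempotents}
Consider the following condition on $A$:
\begin{equation}\label{H}
\text{$\wh U$ is indecomposable over $\wh A_Q$ for every indecomposable $A_Q$-module $U$.}
\end{equation}
The next lemma is a form of the argument in \cite{Hel}.

\begin{lemma}\label{lem: Heller}
Assume \eqref{H}. Let $W$ be an $A_Q$-module and let $\Gamma$ be an $R$-subalgebra of $\Lambda=\End_{A_Q}(W)$ which is a full lattice. Then $\Gamma$ is semiperfect.
\end{lemma}

\begin{proof}
An idempotent of $\ov\Gamma$ lifts to an idempotent $\epsilon\in\wh\Gamma\subseteq\wh\Lambda=\End_{\wh A_Q}(\wh W)$. By \eqref{H} and the Krull-Schmidt theorem over $\wh A_Q$, there is a decomposition $W=W_1\oplus W_2$ with $\wh W_1\cong\operatorname{im}\epsilon$ and $\wh W_2\cong\ker\epsilon$. So $\epsilon=g\epsilon_0g^{-1}$ with $\epsilon_0\in\Lambda$ idempotent and $g\in\wh\Lambda$ invertible.

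In the $t$-adic topology $\Lambda$ is dense in $\wh\Lambda$, the subgroup $t\wh\Gamma$ is open, and the units form an open set on which inversion is continuous. Any $h\in\Lambda$ close enough to $g$ is therefore invertible in $\wh\Lambda$, hence in $\Lambda$, and satisfies $h\epsilon_0h^{-1}\in\epsilon+t\wh\Gamma$. This idempotent lies in $\Lambda\cap\wh\Gamma=\Gamma$ and is the required lift.
\end{proof}

\section{Representations of the circle with an action of $A$}\label{sec1}

We first rewrite $\cP_{S^1}$ in terms of lattices. Then we define $\cF(A)$ and decide when it is Frobenius and when it is Krull-Schmidt.

\subsection{Chains of lattices}

\begin{definition}
A \emph{chain} $V$ is a finite dimensional $Q$-vector space $V_Q$ together with full $R$-lattices $V[x]$, $x\in\RR$, such that
\begin{enumerate}
\item[(a)] $V[y]\subseteq V[x]$ for $x\le y$, and $V[x+2\pi]=tV[x]$,
\item[(b)] for each $x$ we have $V[x-\varepsilon]=V[x]$ for all small $\varepsilon>0$.
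\end{enumerate}
The \emph{rank} of $V$ is $\dim V_Q$. A \emph{morphism} $V\to W$ is a linear map $V_Q\to W_Q$ which takes $V[x]$ into $W[x]$ for all $x$. We denote this category by $\cP$.
\end{definition}

The lattice $V[x+\varepsilon]$ is independent of $\varepsilon$ for small $\varepsilon>0$. We denote it by $V[x^+]$ and call $x$ a \emph{jump} if $V[x^+]\ne V[x]$. Since $V[0]/tV[0]$ has finite length, there are finitely many jumps modulo $2\pi$. For $v\neq0$ in $V_Q$ put
\[
w(v)=\max\{x\ |\ v\in V[x]\},
\]
and put $w(0)=\infty$. Every finite value of $w$ is a jump. We have $w(tv)=w(v)+2\pi$ and $w(v+v')\ge\min(w(v),w(v'))$. This is the usual correspondence between chains of lattices and norms \cite{GoI}.

Let $P_x$ be the chain on $Q$ with $w(q)=x+2\pi\nu(q)$. Then $P_{x+2\pi}\cong P_x$ and
\begin{equation}\label{eq: Hom}
\cP(P_x,P_y)=\{q\in Q\ |\ y+2\pi\nu(q)\ge x\}.
\end{equation}
Every chain $V$ is a finite sum of chains $P_x$. To see this, choose a basis of $V[0]$ whose reduction modulo $t$ is adapted to the flag $V[x]/tV[0]$, $0\le x\le2\pi$. For $x\le y<x+2\pi$ the module \eqref{eq: Hom} is freely generated by $1\in Q$. Sending this generator to the morphism $e_x\mapsto e_y^{y-x}$ of \cite[Section 1]{IT} gives an equivalence $\cP\approx\cP_{S^1}$.

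\subsection{The exact category $\cF(A)$}

\begin{definition}
An object of $\cF(A)$ is a chain $M$ with an $R$-algebra homomorphism $A\to\End_\cP(M)$. Thus $M_Q$ is an $A_Q$-module and each $M[x]$ is an $A$-lattice. Morphisms are the $A$-linear morphisms of chains. A sequence in $\cF(A)$ is \emph{exact} if it is split exact in $\cP$.
\end{definition}

So $\cF_\pi=\cF(R[d]/(d^2-t))$. Idempotents split in $\cP$ and in $\cF(A)$. Pushouts of split monomorphisms and pullbacks of split epimorphisms exist in $\cP$, and they inherit the action of $A$ by their universal properties. Therefore $\cF(A)$ is an exact category. For an $A$-lattice $L$ and a chain $V$ we define $L\otimes V\in\cF(A)$ by $(L\otimes V)[x]=L\otimes_RV[x]$.

\begin{theorem}\label{thm: Frobenius}
The category $\cF(A)$ is Frobenius if and only if $\ov A$ is self-injective.
\end{theorem}

\begin{proof}
We have $A^\ast\otimes V=\Hom_R(A,V)$. So the usual adjunctions give
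\[
\cF(A)(A\otimes V,M)\cong\cP(V,M),\qquad \cF(A)(M,A^\ast\otimes V)\cong\cP(M,V).
\]
It follows that $A\otimes V$ is projective and $A^\ast\otimes V$ is injective. The natural maps $A\otimes M\to M$ and $M\to A^\ast\otimes M$ split in $\cP$. Hence there are enough projectives and injectives, and they are the summands of the objects $A\otimes V$ and $A^\ast\otimes V$ respectively.

If $\cF(A)$ is Frobenius then $A^\ast\otimes P_0$ is a summand of some $A\otimes V$. Evaluating at $0$ shows that $A^\ast$ is a projective $A$-module. So $\Hom_K(\ov A,K)$ is projective over $\ov A$, and $\ov A$ is self-injective.

For the converse, note that an $A$-lattice $L$ is projective if $\ov L$ is projective over $\ov A$. Indeed, for any $A$-lattice $N$ we have $\Ext^1_A(L,\ov N)=\Ext^1_{\ov A}(\ov L,\ov N)=0$. So multiplication by $t$ is onto on $\Ext^1_A(L,N)$, which then vanishes by Nakayama's lemma. Now take $N$ to be a syzygy of $L$. If $\ov A$ is self-injective, this shows that $A^\ast$ is projective on both sides. Dualizing the statement for right modules, we see that $A$ is a summand of a sum of copies of $A^\ast$. So projectives and injectives in $\cF(A)$ coincide.
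\end{proof}

\subsection{Completion and the Krull-Schmidt property}
Completing each $M[x]$ gives a functor $M\mapsto\wh M$ from $\cF(A)$ to the category $\cF(\wh A)$ formed over $\wh R$.

\begin{lemma}\label{lem: completion}
Let $M,N\in\cF(A)$ and $X\in\cF(\wh A)$.
\begin{enumerate}
\item $\cF(A)(M,N)$ is a full lattice in $\Hom_{A_Q}(M_Q,N_Q)$, and its completion is $\cF(\wh A)(\wh M,\wh N)$.
\item If $X_Q\cong\wh W$ for an $A_Q$-module $W$, then $X$ is isomorphic to the completion of an object of $\cF(A)$ with underlying module $W$.
\item If $\wh N$ is a summand of $\wh M$, then $N$ is a summand of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The morphism set is the intersection of finitely many of the full lattices $\Hom_A(M[x],N[x])$, and $\wh R$ is flat over $R$.

(2) The maps $L\mapsto\wh L$ and $L'\mapsto W\cap L'$ are inverse bijections between the full $R$-lattices in $W$ and the full $\wh R$-lattices in $\wh W$. So the chain $W\cap X[x]$ has completion $X$.

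(3) Let $i:\wh N\to\wh M$ and $p:\wh M\to\wh N$ satisfy $pi=1$. By (1) they are congruent modulo $t$ to morphisms $i_0,p_0$ of $\cF(A)$. Then $p_0i_0\in1+t\End(N)$ is invertible.
\end{proof}

\begin{theorem}\label{thm: KS}
The category $\cF(A)$ is Krull-Schmidt if and only if \eqref{H} holds. This is the case if $R$ is Henselian.
\end{theorem}

\begin{proof}
If \eqref{H} holds, all endomorphism rings are semiperfect by Lemmas \ref{lem: Heller} and \ref{lem: completion}(1). They are also semiperfect if $R$ is Henselian, since they are orders.

Suppose that $U$ is indecomposable and $\wh U=U_1\oplus U_2$ with both terms nonzero. Choose full $\wh A$-lattices $L_i\subset U_i$. By Lemma \ref{lem: completion}(2) there is an object $M$ with $M_Q=U$ and $\wh M\cong(L_1\oplus L_2)\otimes P_0$. It is indecomposable because $U$ is. But $\End(M)$ is not local, since it agrees modulo $t$ with $\End(\wh M)$.
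\end{proof}

\section{Indecomposable objects in $\cF(A)$}\label{sec2}

We treat narrow orders first and then all other orders. In the last subsection we remove the Krull-Schmidt hypothesis from the criterion for bounded rank.

\subsection{The objects $E(L;x,y)$}
If $B$ is an over-order of $A$, then $\cF(B)$ is a full subcategory of $\cF(A)$. The endomorphism ring of $B\otimes P_0$ is $B^{op}$. So if $\cF(A)$ is Krull-Schmidt, then $A$ and all its over-orders are semiperfect.

\begin{definition}\label{def: E}
Let $B$ be a semiperfect over-order of $A$ with radical $J$, let $L$ be an indecomposable projective $B$-module, and let $x\le y<x+2\pi$. We define $E=E(L;x,y)\in\cF(A)$ to be the chain on $L_Q$ with
\[
E[z]=\begin{cases}L&\text{if }y-2\pi<z\le x,\\ JL&\text{if }x<z\le y,\end{cases}
\]
extended to all $z$ by $E[z+2\pi]=tE[z]$. The order $B$ is part of the data.
\end{definition}

The only possible jumps of $E$ modulo $2\pi$ are $x$ and $y$. If $x=y$ or $JL=tL$, then $E=L\otimes P_x$. For $L=B=R[d]/(d^2-t)$ we get $P_x\oplus P_y\,d$, which is the object $E(x,y)$ of \cite{IT}.

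\begin{lemma}\label{lem: E local}
The endomorphism ring of $E(L;x,y)$ is the local ring $\End_B(L)$.
\end{lemma}

\begin{proof}
We have $E[x]=L$, and every $B$-linear endomorphism of $L$ preserves $JL$.
\end{proof}

\subsection{Narrow orders}

\begin{theorem}\label{thm: classification}
Suppose that $A$ is narrow and $\cF(A)$ is Krull-Schmidt. Then, up to isomorphism, the indecomposable objects of $\cF(A)$ are exactly the objects $E(L;x,y)$. Each of them satisfies $\ell_A(L)\le2$.
\end{theorem}

The proof uses two invariants of a nonzero object $M$.

\begin{definition}
The \emph{coefficient ring} $B(M)$ is the set of all elements in the image of $A_Q\to\End_Q(M_Q)$ which preserve every $M[z]$. It is an over-order of $A$. If $B$ is any order with radical $J$ and $0\ne M\in\cF(B)$, the \emph{depth} of $M$ over $B$ is
\[
\delta=\min\{w(av)-w(v)\ |\ a\in J,\ 0\ne v\in M_Q\}.
\]
\end{definition}

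The finite numbers in this set are nonnegative differences of jumps, so they take only finitely many values modulo $2\pi$. The choice $a=t$ gives $2\pi$. Hence the minimum exists, $0\le\delta\le2\pi$, and
\begin{equation}\label{eq: depth}
JM[z]\subseteq M[z+\delta]\quad\text{for all }z.
\end{equation}

\begin{lemma}\label{lem: splitting}
Let $B$ be a narrow semiperfect order with radical $J$ and let $0\ne M\in\cF(B)$ have depth $\delta$. Suppose that either \textup{(i)} $\delta<2\pi$ or \textup{(ii)} $J=tB$. Then $M$ has a summand $E(L;x,y)$ with $L$ an indecomposable projective $B$-module.
\end{lemma}

\begin{proof}
Write $1=\sum e_i$ with primitive orthogonal idempotents $e_i\in B$. We first choose $e,e'$ among the $e_i$, an element $a\in e'Be$, and a nonzero vector $v=ev$ in $M_Q$.

In case (ii) take any $e$ with $eM_Q\neq0$, any nonzero $v\in eM_Q$, and $a=e'=e$. In case (i) take $a_0\in J$ and $v_0\ne 0$ with $w(a_0v_0)=w(v_0)+\delta$. Since $a_0v_0=\sum_{i,j}(e_ja_0e_i)(e_iv_0)$, there are $i,j$ with
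\[
w\big((e_ja_0e_i)(e_iv_0)\big)\le w(v_0)+\delta\le w(e_iv_0)+\delta.
\]
Put $e=e_i$, $e'=e_j$, $a=e_ja_0e_i\in J$ and $v=e_iv_0$. Then $w(av)=w(v)+\delta$ by the minimality of $\delta$.

In both cases let $x=w(v)$ and $y=w(av)$. So $y=x+\delta$ in case (i) and $y=x$ in case (ii), and always $x\le y<x+2\pi$. The vector $av$ is nonzero in the $K$-vector space $M[y]/M[y^+]$. Choose a linear form on this space which does not vanish on $av$, and lift it to the free module $M[y]$. We obtain $\lambda:M_Q\to Q$ with
\[
\lambda(M[y])\subseteq R,\qquad\lambda(M[y^+])\subseteq tR,\qquad\lambda(av)\in R^\times.
\]
Let $L=Be$ and $I=(e'B)^\ast$. Define $B$-linear maps
\[
L_Q\xrightarrow{\ \rho\ }M_Q\xrightarrow{\ \rho'\ }I_Q,\qquad \rho(b)=bv,\qquad\rho'(m)(c)=\lambda(cm)\quad(c\in e'B).
\]
Since $M[y^+]$ is a $B$-module, we have
\begin{equation}\label{eq: rho'}
\rho'(M[z])\subseteq tI\ \text{ for }z>y,\qquad\rho'(M[z])\subseteq I\ \text{ for }z>y-2\pi.
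\end{equation}
Also $\rho(L)\subseteq M[x]$. So $\theta=\rho'\rho$ maps $L$ into $I$.

We claim that $\theta:L\to I$ is an isomorphism. Since $\theta(a)(e')=\lambda(av)$ is a unit, the reduction $\ov\theta:\ov L\to\ov I$ is nonzero on the class of $a$. In case (ii) the algebra $\ov B$ is semisimple, so $\ov L$ and $\ov I$ are simple and $\ov\theta$ is bijective. In case (i) we have $a\in JL$, so $\ov\theta$ is nonzero on $J\ov L$. As $B$ is narrow, $\ov L$ has length $2$ and $J\ov L$ is its only proper nonzero submodule. So $\ov\theta$ is injective. The module $\ov I=\Hom_K(e'\ov B,K)$ has length at most $2$, again because $B$ is narrow. So $\ov\theta$ is bijective in this case too. The claim follows by Nakayama's lemma.

Put $p=\theta^{-1}\rho'$, so that $p\rho=1$. It remains to show that $\rho$ and $p$ are morphisms between $E(L;x,y)$ and $M$. It is enough to check one period. For $y-2\pi<z\le x$ we have $\rho(L)\subseteq M[x]\subseteq M[z]$, and $p(M[z])\subseteq L$ by \eqref{eq: rho'}.

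Now let $x<z\le y$, so that we are in case (i). By \eqref{eq: depth} we have $\rho(JL)\subseteq M[y]\subseteq M[z]$. Moreover $p(M[z])\subseteq L$. Since $z+\delta>y$, \eqref{eq: depth} and \eqref{eq: rho'} give
\[
J\,p(M[z])\subseteq p(M[z+\delta])\subseteq tL.
\]
So the image of $p(M[z])$ in $\ov L$ is annihilated by $J$. It is therefore a proper submodule, and $p(M[z])\subseteq JL$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: classification}]
The objects $E(L;x,y)$ are indecomposable by Lemma \ref{lem: E local}, and $\ell_A(L)\le2$ by Lemma \ref{lem: over-order}. Conversely let $M$ be indecomposable and let $B=B(M)$, with radical $J$. This order is semiperfect, and it is narrow by Lemma \ref{lem: over-order}. If $M$ has depth $2\pi$ over $B$, then $t^{-1}J$ preserves every $M[z]$ by \eqref{eq: depth}. The definition of $B(M)$ then gives $t^{-1}J\subseteq B$, that is, $J=tB$. So Lemma \ref{lem: splitting} applies in every case, and the summand it provides is all of $M$.
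\end{proof}

\subsection{Wild categories}
For a finite dimensional division $K$-algebra $\Delta$, let $\cW(\Delta)$ be the category of triples $(Y,\alpha,\beta)$, where $Y$ is a finite dimensional left $\Delta$-vector space and $\alpha,\beta$ are $\Delta$-linear endomorphisms of $Y$.

\begin{definition}\label{def: wild}
We call $\cF(A)$ \emph{wild} if, for some $\Delta$, there is an $R$-linear functor from a full subcategory of $\cF(A)$ to $\cW(\Delta)$ which is full, is essentially surjective and reflects isomorphisms.
\end{definition}

Such a functor induces a bijection on isomorphism classes. If $K$ is algebraically closed then $\Delta=K$, and $\cW(\Delta)$ is the category of finite dimensional modules over the free algebra on two generators.

\begin{theorem}\label{thm: wild}
Suppose that $A$ is semiperfect and not narrow. Then $\cF(A)$ is wild. Moreover, there is a nonzero summand $L$ of $A\oplus A^\ast$ such that, for every $n\ge1$, some object $M$ with local endomorphism ring has $M_Q\cong L_Q^{4n}$.
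\end{theorem}

We begin by encoding $\cW(\Delta)$ in three flags. Given $(Y,\alpha,\beta)$, let $U=Y^4$ and
\begin{gather*}
U^1_j=Y^j\oplus0,\qquad U^2_j=0\oplus Y^j\qquad(j=1,2,3),\\
U^3_1=\{(u,u,u,u)\ |\ u\in Y\},\qquad U^3_2=U^3_1+\{(0,u,\alpha u,\beta u)\ |\ u\in Y\}.
\end{gather*}

\begin{lemma}\label{lem: flags}
The $\Delta$-linear maps $Y^4\to Y'^4$ which respect these eight subspaces are exactly the maps $h\oplus h\oplus h\oplus h$ with $h$ a morphism in $\cW(\Delta)$.
\end{lemma}

\begin{proof}
The four coordinate subspaces are $U^1_1$, $U^1_2\cap U^2_3$, $U^1_3\cap U^2_2$ and $U^2_1$. So a map respects the first two flags if and only if it is diagonal. A diagonal map respects $U^3_1$ if and only if its four entries are equal, say to $h$. It then respects $U^3_2$ if and only if $(0,hu,h\alpha u,h\beta u)$ lies in the subspace $U^3_2$ of the target for all $u$. This means $h\alpha=\alpha'h$ and $h\beta=\beta'h$.
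\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: wild}]
There is a primitive idempotent $e\in A$ such that $\ov Ae$ or $e\ov A$ has length at least $3$. Let $L=Ae$ in the first case and $L=(eA)^\ast$ in the second. Then $\End_A(L)$ is local and $\ell_A(L)\ge3$. Choose $A$-lattices
\[
L=F_0\supset F_1\supset F_2\supset F_3\supseteq tL
\]
with simple quotients $S_i=F_{i-1}/F_i$.

Let $\Gamma$ be the ring of $A$-linear endomorphisms of $L$ which preserve every $F_i$, written on the right. By the Cayley-Hamilton theorem, an element of $\Gamma$ which is invertible in $\End_A(L)$ is invertible in $\Gamma$. So $\Gamma$ is a local order. Put $\mathfrak r=\rad\Gamma$ and $\Delta=\Gamma/\mathfrak r$. The $A$-submodule $S_i\mathfrak r$ of $S_i$ is proper by Nakayama's lemma, so it is zero. Thus each $S_i$ is a nonzero $(A,\Delta)$-bimodule.

Given $(Y,\alpha,\beta)\in\cW(\Delta)$, choose a free left $\Gamma$-module $G$ with $G/\mathfrak rG=U=Y^4$. The lattices $F_i\otimes_\Gamma G$ form a descending sequence with quotients $S_i\otimes_\Delta U$. Between $F_{i-1}\otimes_\Gamma G$ and $F_i\otimes_\Gamma G$ insert the preimages of the submodules $S_i\otimes_\Delta U^i_j$. This gives $4+8=12$ lattices over $A$:
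\[
L\otimes_\Gamma G=L_0\supseteq L_1\supseteq\dots\supseteq L_{11}\supseteq tL_0.
\]
Fix $z_0<\dots<z_{11}<z_0+2\pi$ and put $z_{-1}=z_{11}-2\pi$. Define $M(Y)\in\cF(A)$ by $M(Y)[z]=L_j$ for $z_{j-1}<z\le z_j$.

A morphism $M(Y)\to M(Y')$ is an $A$-linear map $L\otimes_\Gamma G\to L\otimes_\Gamma G'$ which respects the twelve lattices. In bases of $G$ and $G'$, it respects the four lattices $F_i\otimes_\Gamma G$ if and only if its matrix entries lie in $\Gamma$. This says that it equals $1\otimes g$ for a unique $\Gamma$-linear map $g:G\to G'$. Let $g_0:U\to U'$ be the reduction of $g$ modulo $\mathfrak r$. The functor $S_i\otimes_\Delta-$ is exact and faithful. So $1\otimes g$ respects the other eight lattices if and only if $g_0$ respects the subspaces $U^i_j$. By Lemma \ref{lem: flags} this means $g_0=h^{\oplus4}$ for a morphism $h$ of $\cW(\Delta)$.

The assignments $M(Y)\mapsto Y$ and $1\otimes g\mapsto h$ define a functor which is onto on objects. It is full because $G$ is free. If $h$ is invertible then so is $g$, and $g^{-1}$ reduces to $(h^{-1})^{\oplus4}$. So $1\otimes g^{-1}$ is a morphism, and the functor reflects isomorphisms. Therefore $\cF(A)$ is wild.

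Finally let $\alpha$ be a nilpotent Jordan block of size $n$ and let $\beta=0$. Then $\End(Y,\alpha,\beta)$ is local. An endomorphism of $M(Y)$ is invertible if and only if its image in this ring is. So $\End(M(Y))$ is local, and $M(Y)_Q\cong L_Q^{4n}$.
\end{proof}

\subsection{Bounded rank}
We now drop all hypotheses on $A$. Note that $A$ is narrow if and only if $\wh A$ is, and that $\cF(\wh A)$ is always Krull-Schmidt.

\begin{theorem}\label{thm: bounded}
The indecomposable objects of $\cF(A)$ have bounded rank if and only if $A$ is narrow.
\end{theorem}

\begin{proof}
Let $A$ be narrow and write $1=\sum e_i$ with primitive orthogonal idempotents in $\wh A$. If $X\in\cF(\wh A)$ is indecomposable, then $X_Q$ is a quotient of some $\wh A_Qe_i$ by Theorem \ref{thm: classification} and Lemma \ref{lem: over-order}. The module $\wh A_Qe_i$ has length at most $2$ by Lemma \ref{lem: length}. So $X_Q$ is either simple or isomorphic to $\wh A_Qe_i$, and only finitely many isomorphism classes $W_1,\dots,W_s$ occur. For $M\in\cF(A)$ let $n(M)\in\NN^s$ be the vector whose $j$-th entry counts the indecomposable summands $X$ of $\wh M$ with $X_Q\cong W_j$. It determines the rank of $M$.

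Suppose that $M,M'$ are indecomposable and $n(M')\le n(M)$ in each entry. Then $\wh M$ has a summand $X$ with $X_Q\cong\wh{M'_Q}$. By Lemma \ref{lem: completion}, $X$ is the completion of a nonzero summand of $M$. So $M$ and $M'$ have the same rank, which forces $n(M')=n(M)$. Thus the vectors $n(M)$ with $M$ indecomposable form an antichain in $\NN^s$. Every such antichain is finite by Dickson's lemma, so the ranks are bounded.

Now suppose that $A$ is not narrow. Theorem \ref{thm: wild}, applied to $\wh A$, gives a decomposition $\wh A\oplus\wh A^\ast=L\oplus L'$ with $L\ne0$, and for each $n$ an indecomposable $X\in\cF(\wh A)$ with $X_Q\cong L_Q^{4n}$. By Lemma \ref{lem: completion}(2), $X\oplus(L'^{\,4n}\otimes P_0)\cong\wh M$ for some $M\in\cF(A)$. Write $M$ as a sum of indecomposable objects. Then $X$ is a summand of the completion of one of them, which must have rank at least $4n$.
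\end{proof}

Theorems \ref{thm: Frobenius}, \ref{thm: KS}, \ref{thm: classification}, \ref{thm: wild} and \ref{thm: bounded} together prove the Main Theorem.

\section{Examples and stable categories}\label{sec3}

\subsection{Commutative orders and group rings}

\begin{corollary}\label{cor: polynomial}
Let $f$ be a monic polynomial of positive degree over $R$. The pairs $(V,d)$ with $V\in\cP$ and $f(d)=0$ form a Frobenius category. It is Krull-Schmidt if and only if each monic irreducible factor of $f$ over $Q$ is a power of an irreducible polynomial over $\wh Q$. Its indecomposable objects have bounded rank if and only if $f$ modulo $t$ is not divisible by the cube of a nonconstant polynomial.
\end{corollary}

\begin{proof}
Let $A=R[d]/(f)$. If $\ov f=\prod g_i^{n_i}$ is the factorization over $K$, then $\ov A$ is the product of the self-injective local rings $K[d]/(g_i^{n_i})$, of lengths $n_i$. The indecomposable $A_Q$-modules are the modules $Q[d]/(g^j)$ with $g$ irreducible and $g^j$ dividing $f$. Now apply the Main Theorem.
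\end{proof}

For commutative orders we can also say exactly when two objects in the list are isomorphic. We write $(x,y)\equiv(x',y')$ if the two pairs differ by an integer multiple of $(2\pi,2\pi)$.

\begin{proposition}\label{prop: commutative}
Let $A$ be commutative and narrow and let $\cF(A)$ be Krull-Schmidt. The indecomposable objects are the $E(B;x,y)$, where $B$ is a local over-order, $x\le y<x+2\pi$, and $y=x$ if $\ov B$ is a field. Two such objects $E(B;x,y)$ and $E(B';x',y')$ are isomorphic if and only if $B\cong B'$ as $A$-algebras and either
\begin{enumerate}
\item[(a)] $(x',y')\equiv(x,y)$, or
\item[(b)] $B$ is a discrete valuation ring, $x<y$ and $(x',y')\equiv(y,x+2\pi)$.
\end{enumerate}
\end{proposition}

\begin{proof}
A commutative semiperfect over-order is a product of local over-orders, and these are its indecomposable projective modules. So the list is that of Theorem \ref{thm: classification}. The coefficient ring of $E(B;x,y)$ is $B$, and its jumps modulo $2\pi$ are exactly $x$ and $y$. Hence an isomorphism forces $B\cong B'$, and either (a) holds or $x<y$ and $(x',y')\equiv(y,x+2\pi)$. In the second case evaluation at $y$ gives $J\cong B$, where $J=\rad B$. Then $B$ is a one dimensional noetherian local ring with principal maximal ideal, so it is a discrete valuation ring.

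Conversely, in case (a) a power of $t$ is an isomorphism. In case (b) the ring $\ov B$ has length $2$, so $J^2=tB$. A generator of $J$ then gives an isomorphism $E(B;y,x+2\pi)\to E(B;x,y)$.
\end{proof}

So each local over-order $B$ contributes one family of indecomposable objects. The family is a circle if $\ov B$ is a field, a Moebius band if $B$ is a discrete valuation ring with $\ov B$ not a field, and a half-open annulus otherwise.

\begin{corollary}
Let $G$ be a finite group. Then $\cF(RG)$ is Frobenius. Its indecomposable objects have bounded rank if and only if either $|G|\ne0$ in $K$, or $K$ has characteristic $2$ and $4$ does not divide $|G|$.
\end{corollary}

\begin{proof}
The algebra $KG$ is symmetric, and it is semisimple if $|G|\ne0$ in $K$. Suppose that the characteristic $p$ of $K$ divides $|G|$. The projective cover of the trivial module has trivial top and socle, and its dimension is divisible by the order of a Sylow $p$-subgroup. If it has length at most $2$, then it has dimension at most $2$. So $p=2$ and $4$ does not divide $|G|$. Conversely, in that case $G$ has a subgroup $H$ of index $2$ and odd order. Then $KG$ is a sum of modules induced from simple $KH$-modules. Each of these has length $2$ over $KH$, hence length at most $2$ over $KG$.
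\end{proof}

\subsection{The stable categories for $d^2=t^k$}
Let $k\ge1$ and $A=R[d]/(d^2-t^k)$. We assume that $k$ is odd or that $K$ does not have characteristic $2$. By Corollary \ref{cor: polynomial} the category $\cF(A)$ is Frobenius and Krull-Schmidt over any $R$. Its stable category $\underline\cF(A)$ is triangulated \cite{Hap}.

For $x\le y\le x+2\pi k$ let $E_k(x,y)\in\cF(A)$ be the chain $P_x\oplus P_y\,d$ on $A_Q=Q\oplus Qd$. Multiplication by $t$ and by $d$ gives isomorphisms
\begin{equation}\label{eq: isos}
E_k(x+2\pi,y+2\pi)\cong E_k(x,y),\qquad E_k(y,x+2\pi k)\cong E_k(x,y).
\end{equation}
For even $k$ let $P_x^\pm$ be $P_x$ with $d=\pm t^{k/2}$. Then $E_k(x,x+\pi k)\cong P_x^+\oplus P_x^-$.

\begin{theorem}\label{thm: stable}
\begin{enumerate}
\item For odd $k$, the indecomposable objects of $\cF(A)$ are the $E_k(x,y)$, and the only identifications are those generated by \eqref{eq: isos}. For even $k$, they are the $E_k(x,y)$ with $y-x<\pi k$ and the $P_x^\pm$, and the only identification is translation by multiples of $2\pi$.
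\item $\underline\cF(A)(E_k(x,y),E_k(a,b))\cong R/(t^{m_+})\oplus R/(t^{m_-})$, where
\begin{align*}
m_+&=\#\{n\in\ZZ\ |\ x\le a+2\pi n<y\le b+2\pi n<x+2\pi k\},\\
m_-&=\#\{n\in\ZZ\ |\ x\le b+2\pi n<y\le a+2\pi(n+k)<x+2\pi k\}.
\end{align*}
The two summands are represented by elements of $Q$ and of $Qd$ respectively, and composition is multiplication in $A_Q$.
\item The shift functor is $\Sigma(V,d)=(V,-d)$. Up to isomorphism it fixes $E_k(x,y)$, acting on morphisms by $p+qd\mapsto p-qd$, and it interchanges $P_x^+$ and $P_x^-$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Put $B_j=R+Rt^{-j}d$ for $0\le j\le k/2$. The largest of these orders is the integral closure of $R$ in $A_Q$. It is a discrete valuation ring for odd $k$ and is $R\times R$ for even $k$. Its quotient by $A$ is a cyclic $R$-module, so the $B_j$ are all the over-orders of rank $2$. For even $k$ there are also two over-orders of rank $1$, and they give the objects $P_x^\pm$.

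For $j<k/2$ the order $B_j$ is local with radical $(t,t^{-j}d)$, and $E(B_j;x,y)=E_k(x,y+2\pi j)$. It is a discrete valuation ring only if $k=2j+1$. In that case the identification in Proposition \ref{prop: commutative}(b) is the second isomorphism in \eqref{eq: isos}, up to translation. For odd $k$ these objects cover the range $y-x<\pi(k+1)$, and \eqref{eq: isos} moves every other $E_k(x,y)$ into this range. So (1) follows from Proposition \ref{prop: commutative}.

(2) A morphism $M\to N$ factors through a projective object if and only if it factors through $A\otimes N\to N$. The morphisms $M\to A\otimes N$ are the maps $m\mapsto1\otimes gdm+d\otimes gm$ with $g\in\cP(M,N)$. So the stably trivial morphisms are the maps $gd+dg$.

Write $H(x,y)$ for the fractional ideal \eqref{eq: Hom}. A morphism $E_k(x,y)\to E_k(a,b)$ is multiplication by an element $p+qd$ with
\[
p\in H(x,a)\cap H(y,b),\qquad q\in H(x,b)\cap H(y,a+2\pi k).
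\]
If $g$ has matrix $(g_{ij})$ in the basis $1,d$, then $gd+dg$ is multiplication by
\[
(g_{12}+t^kg_{21})+(g_{11}+g_{22})d.
\]
So $p+qd$ is stably trivial if and only if
\[
p\in H(y,a)+H(x+2\pi k,b),\qquad q\in H(x,a)+H(y,b).
\]
In each coordinate we get a quotient of fractional ideals. It is cyclic, and its length is the number of powers $t^n$ which lie in the larger ideal but not in the smaller one. By \eqref{eq: Hom} these numbers are $m_+$ and $m_-$.

(3) As in \cite[Section 3.4]{IT}, use the natural exact sequence $(V,d)\to A\otimes V\to(V,-d)$. Its maps are $v\mapsto1\otimes dv+d\otimes v$ and $1\otimes v+d\otimes v'\mapsto v-dv'$. The automorphism $d\mapsto-d$ of $A_Q$ identifies $\Sigma E_k(x,y)$ with $E_k(x,y)$.
\end{proof}

\begin{remark}
For $k=1$ the inequalities in (2) are the ones which define $\cC_\pi$ in \cite[Definition 3.1.7]{IT}. For $k=2$ the doubled circle of objects $P^\pm_x$ gives the picture of tagged arcs found in type $D$ in \cite{ITD}. In general the stable identity of $E_k(x,x+\pi k)$ has annihilator $(t^{\lceil k/2\rceil})$. So for $R=\ZZ_p$ and $k\ge3$ these triangulated categories are not linear over any field.
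\end{remark}

\subsection{Generalizations}
We recall from \cite{ITposet} that a cyclic poset is a set $X$ with a reduced cocycle $c:X^3\to\NN$. It defines an additive category $\cP(X)$ generated by objects $P_x$, $x\in X$. Here $\cP(X)(P_x,P_y)$ is free on one generator $f_{xy}$, and $f_{yz}f_{xy}=t^{c(x,y,z)}f_{xz}$. The circle gives $\cP(S^1)\approx\cP$.

\begin{remark}
The Main Theorem holds with $S^1$ replaced by any cyclically ordered set $Z$ with at least twelve elements, the points $x,y$ being taken in $Z$. Indeed, finitely many objects involve only a finite subset of $Z$, and this subset embeds in $S^1$. Our proofs introduce no new jumps except at the point $0$ in $P_0$ and at the twelve points $z_j$, and these can be chosen in $Z$. Parts (1), (2) and the statements about narrow orders need only $Z\neq\emptyset$. Some lower bound is needed for the converse: if $Z$ is a single point, the order $R[d]/(d^3-t)$ has just one indecomposable object. We do not claim that twelve is optimal.
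\end{remark}

Let $\cMF(X)$ be the category of pairs $(V,d)$ with $V\in\cP(X)$ and $d^2=t$. For an admissible automorphism $\phi$ of $X$, the full subcategory $\cMF_\phi(X)$ consists of the pairs in which $d$ factors through the natural map $V\to\phi V$. These categories are Frobenius by \cite{ITposet}. The following is standard for complete $R$, and it is in \cite{ITposet} for cyclically ordered sets.

\begin{proposition}
For every cyclic poset $X$ and every discrete valuation ring $R$, the categories $\cMF(X)$ and $\cMF_\phi(X)$ are Krull-Schmidt.
\end{proposition}

\begin{proof}
Idempotents split in $\cP(X)$, since each $P_x$ has local endomorphism ring. So they split in $\cMF(X)$. Fix $x_0\in X$. By the cocycle identity, $P_x\mapsto Q$ and $f_{xy}\mapsto t^{c(x_0,x,y)}$ define a faithful functor from $\cP(X)$ to $Q$-vector spaces. It takes each morphism set onto a full lattice. Hence $\End(V,d)$ is a full lattice in the endomorphism ring of a vector space over $Q(\sqrt t)$. The order $R[d]/(d^2-t)$ satisfies \eqref{H}, since $d^2-t$ is irreducible over $\wh Q$. So $\End(V,d)$ is semiperfect by Lemma \ref{lem: Heller}. Finally, $\cMF_\phi(X)$ is closed under summands because the map $V\to\phi V$ is natural.
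\end{proof}

In \cite[Proposition 3.4.1]{IT} the pairs $(V,d)$ with $d^2=t$ are formed in any Krull-Schmidt $R$-category whose indecomposable objects have commutative local endomorphism rings. In that generality even uniqueness of decomposition fails.

\begin{example}
Let $K$ be a field of characteristic not $2$, let $T=K[s]_{(s)}$, and consider the $T$-order $A=T[u]/(u^2-1-s)$. The element $1+s$ has no square root in $K(s)$, but it has a square root $r$ in $\wh T$. Apply Lemma \ref{lem: completion} over $T$. For $x,y\in\RR$ it gives an object $N(x,y)\in\cF(A)$ whose completion is $P_x\oplus P_y$, with $u$ acting by $r$ on the first term and by $-r$ on the second. This object is indecomposable, since its underlying module is the field $K(s)(u)$. Its isomorphism class determines both $x$ and $y$ modulo $2\pi$. By part (3) of the same lemma and comparison of ranks,
\[
N(x,y)\oplus N(x',y')\cong N(x,y')\oplus N(x',y).
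\]
If $x\ne x'$ and $y\neq y'$ modulo $2\pi$, the four terms are pairwise nonisomorphic.

Now let $R=K[t]_{(t)}$ act on $T$ by $t\mapsto s^2(1+s)$. The chains over $T$ form a Krull-Schmidt $R$-category in which every indecomposable object has endomorphism ring $T$. The element $d=su$ satisfies $d^2=t$, and a morphism of chains commutes with $d$ if and only if it commutes with $u$. So $\cF(A)$ is a full subcategory of the category of pairs $(V,d)$. The isomorphism above gives two inequivalent decompositions of one such pair into indecomposable objects.
\end{example}

\begin{thebibliography}{99}

\bibitem{Bass} H. Bass, \emph{On the ubiquity of Gorenstein rings}, Math. Z. \textbf{82} (1963), 8--28.

\bibitem{CR} C. W. Curtis and I. Reiner, \emph{Methods of representation theory, Vol. I}, Wiley, New York, 1981.

\bibitem{DK} Yu. A. Drozd and V. V. Kirichenko, \emph{On quasi-Bass orders}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{36} (1972), 328--370.

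\bibitem{DKR} Yu. A. Drozd, V. V. Kirichenko and A. V. Roiter, \emph{On hereditary and Bass orders}, Math. USSR Izv. \textbf{1} (1967), 1357--1375.

\bibitem{GKKP} N. Gao, J. K\"ulshammer, S. Kvamme and C. Psaroudakis, \emph{A functorial approach to monomorphism categories II: Indecomposables}, arXiv:2303.07753.

\bibitem{GI} M. Garcia and K. Igusa, \emph{Continuously triangulating the continuous cluster category}, arXiv:1907.11365.

\bibitem{GoI} O. Goldman and N. Iwahori, \emph{The space of $\mathfrak p$-adic norms}, Acta Math. \textbf{109} (1963), 137--177.

\bibitem{Hap} D. Happel, \emph{Triangulated categories in the representation theory of finite dimensional algebras}, London Math. Soc. Lecture Note Ser. \textbf{119}, Cambridge Univ. Press, 1988.

\bibitem{Hel} A. Heller, \emph{On group representations over a valuation ring}, Proc. Nat. Acad. Sci. U.S.A. \textbf{47} (1961), 1194--1197.

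\bibitem{HN} H. Hijikata and K. Nishida, \emph{Bass orders in non semisimple algebras}, J. Math. Kyoto Univ. \textbf{34} (1994), 797--837.

\bibitem{IT} K. Igusa and G. Todorov, \emph{Continuous Frobenius categories}, arXiv:1209.0038.

\bibitem{ITposet} K. Igusa and G. Todorov, \emph{Cluster categories coming from cyclic posets}, arXiv:1303.6697.

\bibitem{ITD} K. Igusa and G. Todorov, \emph{Continuous cluster categories of type $D$}, arXiv:1309.7409.

\bibitem{Kr} H. Krause, \emph{Krull-Schmidt categories and projective covers}, Expo. Math. \textbf{33} (2015), 535--549.

\bibitem{LT} G. J. Leuschke and T. Tribone, \emph{Branched covers and matrix factorizations}, arXiv:2110.02435.

\bibitem{Naz} L. A. Nazarova, \emph{Partially ordered sets of infinite type}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{39} (1975), 963--991.

\bibitem{UZ} M. Usher and J. Zhang, \emph{Persistent homology and Floer-Novikov theory}, arXiv:1502.07928.

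\end{thebibliography}

\end{document}
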